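\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\G}
\newcommand{\LL}{\mathcal{L}}

\title{The dimension of the boundary of outer space for right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Outer space for a free group has a finite-dimensional compactification by length functions. We prove that for every right-angled Artin group, the compactification of untwisted outer space by $\ell^1$ or $\ell^\infty$ length functions is also finite-dimensional. In contrast, the compactification by CAT(0) length functions can contain a Hilbert cube, even when the group is two-dimensional.
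\end{abstract}

\maketitle

\section{Introduction}

An isometric action of a countable group $G$ on a metric space assigns a translation length to each element of $G$. Unless all of these lengths vanish, the action determines a point of the projective space $\Pj^\infty=(\R^G\setminus\{0\})/\R_{>0}$. The closure in $\Pj^\infty$ of a family of actions records the ways in which these actions can degenerate.

For the free group $F_n$, Culler and Morgan \cite{CuMo} showed that this procedure compactifies the Outer Space of Culler and Vogtmann \cite{CuVo}. No finite-dimensionality is built into the construction, but Bestvina and Feighn \cite{BeFe} proved that the compactification has dimension $3n-4$. Gaboriau and Levitt \cite{GaLe} proved that the boundary has dimension $3n-5$, and that the lengths in any boundary action span a $\Q$-vector space of dimension at most $3n-3$. Horbez \cite{Ho} extended these results to free products.

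In this paper we ask what happens for the right-angled Artin group
$$\AG=\langle V \mid vw=wv \text{ whenever $v$ and $w$ are adjacent in $\G$}\rangle$$
of a finite simplicial graph $\G$ with vertex set $V$. With a compactification in view, Charney and Margolis \cite{ChMa} proved that minimal actions of two-dimensional $\AG$ on CAT(0) rectangle complexes are determined by their length functions. Vijayan \cite{Vi} showed that, for connected $\G$, these length functions have compact closure in $\Pj^\infty$. Outer spaces are now available for all $\G$. Charney, Stambaugh and Vogtmann \cite{CSV} constructed a space $\Sigma_\G$ of marked rectangle complexes for the untwisted subgroup of $Out(\AG)$, and Bregman, Charney and Vogtmann \cite{BCV} constructed a space $\mathcal O_\G$ for the whole group and raised the problem of understanding it at infinity. Beyrer and Fioravanti \cite{BF} replaced the CAT(0) metric by the $\ell^1$ metric. They proved that if $\AG$ is not a direct product, then $\ell^1$ length functions give a continuous injection of $\Sigma_\G$ into $\Pj^\infty$ with relatively compact image. To our knowledge, the dimension of these closures has not been addressed.

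A rectangle complex has an $\ell^p$ metric for each $p\in[1,\infty]$, and $p=2$ gives the CAT(0) metric. Write $\overline\Sigma_\G^{\,p}$ for the closure in $\Pj^\infty$ of the $\ell^p$ length functions of points of $\Sigma_\G$. One might expect the choice of $p$ to be immaterial. For example, if $\AG$ is a product of two non-abelian free groups, then it acts on products of two trees, and the $\ell^p$ length of an element is the $\ell^p$ norm of its lengths in the two trees. All of the closures are then homeomorphic. We prove that in general they are as different as they could be.

\begin{maintheorem}
The space $\overline\Sigma_\G^{\,p}$ is compact for every $\G$ and every $p\in[1,\infty]$.
\begin{enumerate}
\item Let $\G$ be any graph with $n$ vertices, and let $p=1$ or $p=\infty$. Then $\overline\Sigma_\G^{\,p}$ has topological dimension less than $32n^7$, and the values of any length function in $\overline\Sigma_\G^{\,p}$ span a $\Q$-vector space of dimension at most $32n^7$.
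\item There is a graph $\G$ with no triangles and no vertices of valence $0$ or $1$ such that, for every $1<p<\infty$, the space $\overline\Sigma_\G^{\,p}$ contains a Hilbert cube disjoint from the image of $\Sigma_\G$.
\end{enumerate}
\end{maintheorem}

The cube in (2) consists of limits of marked Salvetti complexes. These belong to $\mathcal O_\G$ and are minimal in the sense of \cite{ChMa}. So the CAT(0) boundaries of both of those spaces contain a copy of every compact metric space.

Part (1) is a special case of a theorem which makes no reference to automorphisms. We bound the rank and the dimension for all homomorphisms from an arbitrary finitely generated group to a right-angled Artin group (Theorem \ref{rank}), and hence to any virtually compact special group (Corollary \ref{special}). In particular, (1) remains true if we allow markings by arbitrary automorphisms of $\AG$, including twists. The limiting actions which arise from automorphisms of special groups have been studied by Fioravanti \cite{Fi1,Fi2,Fi3}, using their arc stabilizers. Our proof needs no information about stabilizers. Instead, we construct a linear representation over a valued field in which $\ell^\infty$ length is exactly the degree of the largest eigenvalue. Algebraic relations between matrices then force linear relations between lengths. The use of valuations to study limits of length functions is due to Morgan and Shalen \cite{MoSh}; see also \cite{Al,Ma}. Our representation is modeled on the Tits representation of a Coxeter group.

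We should say what is not proved. The bound in (1) is surely far from sharp. We do not settle the question in \cite{BF} of whether the injection of $\Sigma_\G$ is a topological embedding. We do not construct a finite-dimensional compactification of $\mathcal O_\G$ when twists are present. Finally, our two-dimensional examples in (2) have disconnected defining graphs; connected examples exist in dimension three (Example \ref{connected}).

\section{Rectangle complexes}\label{rectangles}

A \emph{rectangle complex} is a cube complex in which a positive length is assigned to each hyperplane, so that each cell is a product of intervals. Giving every cell the $\ell^p$ norm defines a path metric $d_p$; see \cite{HHP} for a study of these metrics. If $Y$ is a convex subcomplex of a CAT(0) rectangle complex, then the gate retraction onto $Y$ restricts to a coordinate projection on each cell. Hence it does not increase $d_p$, and $Y$ is isometrically embedded for every $p$.

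Let $\Delta$ be a finite simplicial graph with vertex set $W$, and let $\lambda\colon W\to(0,\infty)$ be a function, which we call a \emph{weight}. Let $X_\Delta$ be the universal cover of the Salvetti complex of $A_\Delta$, in which the edges labeled $x$ have length $\lambda(x)$. Its vertices are the elements of $A_\Delta$, and we write $|g|_p=d_p(1,g)$.

A word $x_1^{e_1}\cdots x_r^{e_r}$, with $x_i\in W$, is \emph{reduced} if every $e_i$ is non-zero and, whenever $x_i=x_j$ with $i<j$, some letter between them is neither equal nor adjacent to $x_i$. Any word can be made reduced by interchanging commuting syllables, merging syllables with the same letter, and deleting trivial syllables. Reduced words are geodesic \cite{Gr}.

Given a reduced word for $g$, let $\prec$ be the partial order on indices generated by the relations $i\prec j$ where $i<j$ and $x_i,x_j$ are not adjacent. (Equal letters are not adjacent.) The \emph{size} of the $i$th syllable is $a_i=\lambda(x_i)|e_i|$. The hyperplanes separating $1$ from $g$ are those crossed by the word, and two of them intersect exactly when they come from incomparable syllables. Thus the smallest convex subcomplex containing $1$ and $g$ is
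$$I(a)=\Big\{y\in\prod_i\,[0,a_i] \;\Big|\; \text{if $i\prec j$ and $y_j>0$, then $y_i=a_i$}\Big\}.$$
This set makes sense for any vector $a$ of positive sizes. Let $D_p(a)$ be the $\ell^p$ length of a shortest path in $I(a)$ from $0$ to $a$. By the first paragraph, $|g|_p=D_p(a)$.

\begin{lemma}\label{interval}
Fix the partial order $\prec$, and let $a,a'$ be vectors of positive sizes.
\begin{enumerate}
\item $D_1(a)=\sum_i a_i$.
\item $D_\infty(a)$ is the maximum of $a_{i_1}+\dots+a_{i_s}$ over all chains $i_1\prec\dots\prec i_s$.
\item $|D_p(a)-D_p(a')|\le\sum_i|a_i-a'_i|$ for every $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing each coordinate $y_i(t)$ of a path by $\max_{s\le t}y_i(s)$ keeps the path in $I(a)$ and does not increase its length. So we need only consider paths whose coordinates are non-decreasing. This gives (1). Along such a path the coordinates in a chain move one after another, so $D_\infty(a)$ is at least the maximum in (2). Equality is achieved by letting each coordinate move at unit speed as soon as all of its predecessors have finished. For (3), multiply the $i$th coordinate by $a_i'/a_i$. This carries $I(a)$ to $I(a')$ and changes the length of a non-decreasing path by at most $\sum_i|a_i-a_i'|$.
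\end{proof}

Syllables with the same letter form a chain. So if $\Delta$ has $k$ vertices, then
\begin{equation}\label{compare}
|g|_\infty\le|g|_p\le|g|_1\le k\,|g|_\infty .
\end{equation}

We next recall what we need about $\Sigma_\G$; see \cite[Section 3]{CSV} and \cite[Section 2]{BCV}. A point of $\Sigma_\G$ is a \emph{blowup} $\mathbb S^\Pi$ of the Salvetti complex of $\AG$, with a rectangular metric up to scale and an untwisted marking. Here $\Pi$ is a set of pairwise compatible $\G$-Whitehead partitions of $V\cup V^{-1}$, and $\Pi=\emptyset$ gives the Salvetti complex itself. Untwisted markings may be changed by partial conjugations. The hyperplanes of $\mathbb S^\Pi$ correspond to the elements of $V\cup\Pi$, which are the vertices of a graph $\G_\Pi$. Two edges at a vertex span a square exactly when their labels are adjacent in $\G_\Pi$.

\begin{lemma}\label{blowup}
Let $\G$ have $n$ vertices. The universal cover of any point of $\Sigma_\G$ embeds as a convex subcomplex of some $X_\Delta$, equivariantly with respect to a homomorphism $\AG\to A_\Delta$, where $\Delta$ has at most $2n^2$ vertices.
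\end{lemma}

\begin{proof}
Take $\Delta=\G_\Pi$, with weights given by the edge lengths, and orient the edges labeled by a partition from one of its sides to the other. A vertex of $\mathbb S^\Pi$ has at most one incoming and one outgoing edge with each label. So the labels define a local isometry to the Salvetti complex of $\Delta$, and this lifts to a convex embedding, as in \cite{HaWi}. The partitions in $\Pi$ based at a given vertex of $\G$ are pairwise non-crossing splits of a set with at most $2n$ elements, with at least two elements on each side. There are at most $\max(0,2n-3)$ of these, so $|V\cup\Pi|\le 2n^2$.
\end{proof}

\section{Length functions and compactness}

For $g\in A_\Delta$, set
$$l_p(g)=\lim_{j\to\infty}\frac{|g^j|_p}{j}.$$
For $p=1$ and $p=2$ this is also the least distance that $g$ moves a point, so it agrees with the length functions of \cite{BF} and \cite{ChMa}. It does not change when we restrict to an invariant convex subcomplex.

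\begin{definition}
Let $G$ be a finitely generated group. Define $\LL_p(G,\Delta)\subset\R^G$ to be the set of all functions $l_p\circ f$, where $f\colon G\to A_\Delta$ is any homomorphism and $\lambda$ is any weight. Let $\overline{\Pj\LL}_p(G,\Delta)$ be the closure in $\Pj^\infty$ of the set of its non-zero elements.
\end{definition}

For $x\in W$, let $T_x$ be the simplicial tree dual to the hyperplanes of $X_\Delta$ labeled $x$, and let $\tau_x$ be its translation length function. Distance in $T_x$ counts the occurrences of $x^{\pm1}$ in a reduced word, so
\begin{equation}\label{trees}
l_1=\sum_{x\in W}\lambda(x)\,\tau_x .
\end{equation}

Fix generators $s_1,\dots,s_m$ of $G$, and let $S$ be the set of all $s_i$ and all $s_is_j$. For $l\in\R^G$, write $\|l\|=\sum_{s\in S}l(s)$. The following is the compactness argument of \cite{CuMo}; compare \cite{Vi,BF}.

\begin{lemma}\label{compact}
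The closure $Z$ in $\R^G$ of $\{l\in\LL_p(G,\Delta) \mid \|l\|=1\}$ is compact, and projectivization is a homeomorphism from $Z$ onto $\overline{\Pj\LL}_p(G,\Delta)$.
\end{lemma}

\begin{proof}
First let $G$ act on a tree with length function $\tau$, and let $M=\max_S\tau$. The set $U_i$ of points moved at most $M$ by $s_i$ is the $\frac12(M-\tau(s_i))$-neighborhood of the minset of $s_i$. If the minsets of $s_i$ and $s_j$ are at distance $d>0$, then $\tau(s_i)+\tau(s_j)+2d=\tau(s_is_j)\le M$. Thus the subtrees $U_i$ intersect pairwise, so they have a common point. It follows that $\tau(g)\le M\,|g|_G$, where $|g|_G$ is word length.

Combining this with (\ref{compare}) and (\ref{trees}) gives $l(g)\le k\,|g|_G\,\|l\|$ for all $l\in\LL_p(G,\Delta)$. Hence $Z$ is compact, and every non-zero $l$ has a multiple in $Z$. Projectivization is continuous and injective on $Z$, and $\Pj^\infty$ is Hausdorff. The lemma follows.
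\end{proof}

\section{Relations between lengths}

Our goal in this section is to prove the following theorem. A subspace of $\R^F$ is \emph{rational} if it is defined by linear equations with integer coefficients.

\begin{theorem}\label{rank}
Let $G$ be generated by $m$ elements and let $\Delta$ have $k$ vertices. Set $R_\infty=4mk^2$ and $R_1=4mk^3$, and let $p=1$ or $p=\infty$.
\begin{enumerate}
\item For every finite set $F\subset G$, the restrictions to $F$ of all functions in $\LL_p(G,\Delta)$ lie in a finite union of rational subspaces of $\R^F$, each of dimension at most $R_p$.
\item The values of any function in $\overline{\Pj\LL}_p(G,\Delta)$ span a $\Q$-vector space of dimension at most $R_p$.
\item $\overline{\Pj\LL}_p(G,\Delta)$ has topological dimension less than $R_p$.
\end{enumerate}
\end{theorem}

To motivate the proof, suppose that $G$ acts on a tree by way of a representation into $SL_2(K)$, where $K$ is a valued field. Translation lengths can then be read from the valuations of traces. These traces are polynomials in the $4m$ entries of the generators, so any $4m+1$ of them satisfy a polynomial equation. Two terms of this equation must have the same valuation, and this is a linear relation between lengths. For a right-angled Artin group we have no such representation for the individual trees $T_x$, whose edge stabilizers are large. We construct instead one representation of dimension $2k$ which sees all of the hyperplanes at once.

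Let $K$ be the field of Hahn series $\sum c_\alpha t^\alpha$ with complex coefficients and real exponents, where every non-empty set of exponents that occur has a largest element. This field is algebraically closed. The \emph{degree} of a non-zero series is its largest exponent, and $\deg 0=-\infty$. The degree of a matrix is the largest degree of an entry.

Let $E$ be the $K$-vector space with basis $\{v_\alpha\}$ indexed by $W\times\{+1,-1\}$. For $\alpha=(x,\epsilon)$ and $\beta=(y,\epsilon')$, set
$$B(\alpha,\beta)=\begin{cases}1&\text{if $\alpha=\beta$, or if $x$ and $y$ are distinct and not adjacent,}\\ 0&\text{otherwise.}\end{cases}$$
Define $P_\alpha\colon E\to E$ by $P_\alpha v_\beta=B(\alpha,\beta)v_\alpha$. Then $P_\alpha^2=P_\alpha$, and
\begin{equation}\label{product}
P_{\alpha_1}\cdots P_{\alpha_s}v_\beta=B(\alpha_1,\alpha_2)\cdots B(\alpha_{s-1},\alpha_s)B(\alpha_s,\beta)\,v_{\alpha_1}.
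\end{equation}
Given a weight $\lambda$, define
$$\rho(x^e)=I+(t^{e\lambda(x)}-1)P_{(x,+1)}+(t^{-e\lambda(x)}-1)P_{(x,-1)}.$$
The two idempotents in this formula annihilate each other, so $\rho(x^e)\rho(x^{e'})=\rho(x^{e+e'})$. If $x$ and $y$ are adjacent, then the idempotents of $x$ and of $y$ annihilate each other, so $\rho(x)$ and $\rho(y)$ commute. Thus $\rho$ is a representation $A_\Delta\to GL_{2k}(K)$.

\begin{proposition}\label{degree}
For every $g\in A_\Delta$, we have $\deg\rho(g)=|g|_\infty$.
\end{proposition}

\begin{proof}
Assume $g\ne1$, and let $x_1^{e_1}\cdots x_r^{e_r}$ be a reduced word for $g$, with sizes $a_i$. Expanding the product, $\rho(g)-I$ is the sum of the terms
$$\prod_{j=1}^s\big(t^{\epsilon_je_{i_j}\lambda(x_{i_j})}-1\big)\;P_{\alpha_1}\cdots P_{\alpha_s},\qquad \alpha_j=(x_{i_j},\epsilon_j),$$
over all non-empty sequences $i_1<\dots<i_s$ and all signs $\epsilon_j$. By (\ref{product}), the matrix $P_{\alpha_1}\cdots P_{\alpha_s}$ has entries $0$ and $1$, and it can be non-zero only if $i_1\prec\dots\prec i_s$.

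The $j$th scalar factor has degree $a_{i_j}$ and leading coefficient $1$ if $\epsilon_j$ is the sign of $e_{i_j}$. Otherwise it has degree $0$. By Lemma \ref{interval}(2), every non-zero term has degree at most $|g|_\infty$. Since sizes are positive, equality forces every $\epsilon_j$ to be the sign of $e_{i_j}$. So the terms of degree $|g|_\infty$ contribute non-negative coefficients to $t^{|g|_\infty}$ in every entry, and they cannot cancel.

It remains to find one such term. Choose a chain $i_1\prec\dots\prec i_s$ of total size $|g|_\infty$. No index can be inserted between $i_j$ and $i_{j+1}$, so $x_{i_j}$ and $x_{i_{j+1}}$ are not adjacent. They are also distinct, since otherwise the definition of a reduced word would supply an index to insert. Hence $B(\alpha_j,\alpha_{j+1})=1$ for any choice of signs, and (\ref{product}) shows that $P_{\alpha_1}\cdots P_{\alpha_s}\ne0$.
\end{proof}

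For a matrix $M$, let $c_j(M)$ be the $j$th elementary symmetric function of its eigenvalues. This is a polynomial with integer coefficients in the entries of $M$.

\begin{corollary}\label{eigen}
For every $g\in A_\Delta$,
$$l_\infty(g)=\max_{1\le j\le 2k}\ \frac1j\deg c_j(\rho(g)).$$
\end{corollary}

\begin{proof}
Let $d$ be the largest degree of an eigenvalue of $M=\rho(g)$. Conjugating $M$ to Jordan form changes $\deg M^j$ by an amount bounded independently of $j$. So $\frac1j\deg M^j\to d$, and $l_\infty(g)=d$ by Proposition \ref{degree}. Clearly $\deg c_j(M)\le jd$. Equality holds when $j$ is the number of eigenvalues of degree $d$, since then exactly one term of $c_j$ has degree $jd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
We begin with (1) for $p=\infty$. Let $D=4mk^2$, and let $g_0,\dots,g_D\in G$. Write each $g_i$ as a word $w_i$ in the $m$ generators. For $1\le j\le 2k$, the function
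$$(M_1,\dots,M_m)\mapsto c_j(w_i(M_1,\dots,M_m))$$
on $GL_{2k}^m$ is a polynomial over $\Q$ in the $D$ matrix entries and the inverses of the determinants. These functions lie in a field of transcendence degree $D$ over $\Q$. So for each tuple $J=(j_0,\dots,j_D)$ there is a non-zero polynomial $P_J$, with rational coefficients, such that
$$P_J\big(c_{j_0}(w_0),\dots,c_{j_D}(w_D)\big)=0$$
identically. We fix these finitely many polynomials. They do not depend on a homomorphism or a weight.

Now let $l=l_\infty\circ f\in\LL_\infty(G,\Delta)$. By Corollary \ref{eigen}, we can choose $J$ so that $z_i=c_{j_i}(\rho f(g_i))$ has degree $j_i\,l(g_i)$ for each $i$. Substituting $M_i=\rho f(s_i)$ gives $P_J(z_0,\dots,z_D)=0$. Non-zero rational numbers have degree $0$, so two distinct monomials $z^\mu$ and $z^\nu$ of $P_J$ must have the same degree. That is,
$$\sum_{i=0}^D(\mu_i-\nu_i)\,j_i\,l(g_i)=0.$$
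Thus $(l(g_0),\dots,l(g_D))$ satisfies one of a fixed finite list of non-trivial linear equations with integer coefficients.

Given $F$, choose one equation from the corresponding list for each subset of $F$ with $D+1$ elements. There are finitely many ways to do this, and each defines a rational subspace of $\R^F$. This subspace has dimension at most $D$, since it does not project onto any set of $D+1$ coordinates. The union $V_F$ of these subspaces contains the restriction of every $l\in\LL_\infty(G,\Delta)$.

Next let $p=1$. Fix $f$, $\lambda$ and $x\in W$. Give $x$ the weight $\lambda(x)$, and give all other vertices the weight $\epsilon$. By Lemma \ref{interval}(2), the resulting function $l_\infty$ converges pointwise to $\lambda(x)\tau_x$ as $\epsilon\to0$. Since $V_F$ is closed, it contains the restriction of $\lambda(x)\tau_x\circ f$. By (\ref{trees}), the restriction of $l_1\circ f$ lies in a sum of $k$ of the subspaces making up $V_F$. This proves (1).

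The condition in (1) is closed, so it holds for every function in the set $Z$ of Lemma \ref{compact}. Taking $|F|=R_p+1$ proves (2). For (3), let $F\supset S$. The projection of $Z$ to $\R^F$ lies in the affine hyperplane $\|l\|=1$, so it is contained in a finite union of affine spaces of dimension at most $R_p-1$. As $F$ exhausts $G$, the diameters of the fibers of these projections tend to $0$, in any fixed metric on the compact space $Z$. Hence $\dim Z\le R_p-1$.
\end{proof}

\begin{corollary}\label{special}
Let $H$ act geometrically on a CAT(0) cube complex $Y$, and suppose that a subgroup $H_0$ of finite index acts freely with special quotient. Let $G$ be finitely generated, and let $p=1$ or $p=\infty$. Then the non-zero $\ell^p$ length functions of the actions of $G$ on $Y$ given by homomorphisms $G\to H$ have compact, finite-dimensional closure in $\Pj^\infty$. The values of the functions in this closure span $\Q$-vector spaces of uniformly bounded dimension.
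\end{corollary}

\begin{proof}
By \cite{HaWi}, after passing to a further subgroup of finite index if necessary, $Y$ embeds $H_0$-equivariantly as a convex subcomplex of some $X_\Delta$. Let $G_0$ be the intersection of all subgroups of $G$ of index at most $[H:H_0]$. This is a finitely generated normal subgroup of finite index $e$, and every homomorphism $G\to H$ takes it into $H_0$. Each of our length functions restricts to an element of $\LL_p(G_0,\Delta)$, and is recovered from its restriction by $l(g)=l(g^e)/e$. Now apply Lemma \ref{compact} and Theorem \ref{rank} to $G_0$.
\end{proof}

By Agol's theorem \cite{Ag}, this applies to every geometric action of a hyperbolic group on a CAT(0) cube complex.

\section{Distances in staircases}\label{stairs}

From now on, fix $1<p<\infty$. In the $\ell^p$ metric, a geodesic in a planar complex can bend around arbitrarily many corners. We will show that distances remember all of these corners.

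Let $\Delta_0$ be the graph formed by a pentagon, with vertices $u_1,\dots,u_5$ in cyclic order, together with two more vertices $b,c$ and the edges $u_1b$ and $bc$. Read the indices of the $u_j$ modulo $5$. Consider a word
\begin{equation}\label{word}
c^{\,r}\,b^{\,s}\,u_1^{n_1}u_2^{n_2}\cdots u_{2N+1}^{n_{2N+1}}
\end{equation}
with positive exponents, and number its syllables $-1,0,1,\dots,2N+1$. Consecutive letters are adjacent in $\Delta_0$, while letters two or three places apart are distinct and not adjacent. So the word is reduced, and
$$i\prec j\iff j\ge i+2 .$$

Our parameter space is the Hilbert cube
$$\mathcal Q=\prod_{k\ge1}I_k,\qquad I_k=[\,2-2\cdot4^{-k},\ 2-4^{-k}\,].$$
The intervals $I_k$ are disjoint and lie in increasing order in $(1,2)$. For $\sigma=(\sigma_k)\in\mathcal Q$, put $\sigma_0=1$ and define
$$a_{2k}=2^{-k}\quad(k\ge1),\qquad a_{2k+1}=2^{-k}\sigma_k\quad(k\ge0).$$
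Also define points of the plane by
$$L_k=(x_k,y_k)=-\sum_{i=1}^{k-1}2^{-i}(1,\sigma_i)\qquad(k\ge1).$$
Thus $L_1$ is the origin, and the segment from $L_{k+1}$ to $L_k$ has slope $\sigma_k$. Let $\|\cdot\|_p$ denote the $\ell^p$ norm on the plane.

\begin{lemma}\label{taut}
Give the syllables of (\ref{word}) the sizes $a=(r,s,a_1,\dots,a_{2N+1})$, and let $z=(s,1+r)$. If $2\le k\le N$ and the slope of $z-L_k$ lies strictly between $\sigma_{k-1}$ and $\sigma_k$, then
$$D_p(a)=\|z-L_k\|_p+\sum_{i=k}^N2^{-i}\|(1,\sigma_i)\|_p .$$
\end{lemma}

\begin{proof}
The even indices form a chain, and so do the odd indices. Map $I(a)$ to the plane by taking the sum of $a_j-y_j$ over even $j$ as the first coordinate and the sum over odd $j$ as the second, where $y_j$ here denotes the $j$th coordinate on $I(a)$. Then translate by $L_{N+1}$. This map is injective and is an isometry on each cell. Now $I(a)$ is the union of the rectangles spanned by pairs of consecutive syllables. Taking these rectangles two at a time, and returning to the notation $L_j=(x_j,y_j)$ with $y_0=1$, we see that the image is the staircase
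$$\Omega=\big([0,s]\times[0,1+r]\big)\ \cup\ \bigcup_{j=1}^N\ [x_{j+1},x_j]\times[y_{j+1},y_{j-1}].$$
The two endpoints of $I(a)$ go to $L_{N+1}$ and $z$.

Let $\gamma$ be the polygonal path through $L_{N+1},L_N,\dots,L_k,z$. Its length is the right side of the formula. We first check that $\gamma$ lies in $\Omega$. This is clear up to $L_k$. If $\theta$ is the slope of the last segment, then for $1\le j<k$ the height of that segment over $x_j$ is
$$y_j+\sum_{i=j}^{k-1}2^{-i}(\theta-\sigma_i).$$
Since $0<\theta-\sigma_i<1$, this height lies between $y_j$ and $y_j+2^{1-j}\le y_{j-1}$. The segment is increasing and ends at $z$, so it stays in $\Omega$.

The slopes of $\gamma$ decrease, so $\gamma$ and the chord $[L_{N+1},z]$ bound a convex polygon $C$ lying above the chord. Let $\gamma'$ be any path in $\Omega$ from $L_{N+1}$ to $z$. Every point of $\Omega$ to the right of $x_j$ has height at least $y_j$, so $\gamma'$ passes through or directly above $L_j$. Hence the convex hull of $\gamma'$ contains $C$. In any normed plane, a closed curve is at least as long as the perimeter of any convex set contained in its convex hull. Applying this to the union of $\gamma'$ and the chord shows that $\gamma'$ is at least as long as $\gamma$.
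\end{proof}

We now realize these sizes, up to a small error, by group elements. Let $\G_0$ be a graph containing $\Delta_0$ as an induced subgraph. For $N\ge1$, give $u_1,\dots,u_5$ the weight $\delta_N=8^{-N}$, and give every other vertex the weight $1$. Define
$$w=w_{N,\sigma}=u_1^{n_1}\cdots u_{2N+1}^{n_{2N+1}},\qquad n_j=\lfloor a_j/\delta_N\rfloor .$$
Note that $|w|_p\le\sum_j a_j\le4$.

\begin{proposition}\label{recover}
For positive integers $r,s$, let $d_{N,\sigma}(r,s)=|c^{\,r}b^{\,s}w_{N,\sigma}|_p$. Let $\omega$ be a non-principal ultrafilter on the positive integers. Then the function $d_\sigma=\lim_\omega d_{N,\sigma}$ determines $\sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{interval}(3), rounding the sizes changes $D_p$ by at most $(2N+1)\delta_N$, which tends to $0$. So if $k\ge2$ and $z=(s,1+r)$ satisfies the slope condition of Lemma \ref{taut}, then
$$d_\sigma(r,s)=\|z-L_k\|_p+\Lambda_k,\qquad \Lambda_k=\sum_{i\ge k}2^{-i}\|(1,\sigma_i)\|_p .$$
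Let $\theta$ be a rational number in the gap between $I_{k-1}$ and $I_k$, and let $z$ tend to infinity through integer points on the ray of slope $\theta$. The slope condition eventually holds, whatever the value of $\sigma$. If $\nu(\theta)$ is the gradient of the norm at $(1,\theta)$, then
$$d_\sigma(r,s)-\|z\|_p\ \longrightarrow\ \Lambda_k-\langle\nu(\theta),L_k\rangle .$$
Since $1<p<\infty$, three different slopes $\theta$ give three different points $\nu(\theta)$ on the unit circle of the dual norm, which is strictly convex. These points are affinely independent, so the three limits determine $L_k$. The points $L_k$ determine $\sigma$.
\end{proof}

A continuous map can raise dimension, so it is not enough to recover $\sigma$ from the lengths. We must also show that all lengths depend continuously on $\sigma$. The danger is that a word might cancel much further for special values of $\sigma$. The next lemma rules this out.

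\begin{lemma}\label{lipschitz}
Let $h\in A_{\G_0}$ and $\epsilon,\epsilon'\in\{0,1\}$. For all sufficiently large $N$ and all $\sigma,\sigma'\in\mathcal Q$,
$$\Big|\,\big|w_{N,\sigma}^{-\epsilon}\,h\,w_{N,\sigma}^{\epsilon'}\big|_p-\big|w_{N,\sigma'}^{-\epsilon}\,h\,w_{N,\sigma'}^{\epsilon'}\big|_p\Big|\ \le\ 2\sum_k2^{-k}|\sigma_k-\sigma'_k|+2(2N+1)\delta_N .$$
\end{lemma}

\begin{proof}
Fix a word of length $q$ for $h$. Treat $n_1,\dots,n_{2N+1}$ as indeterminates and reduce the word $w^{-\epsilon}hw^{\epsilon'}$ formally, deleting a syllable only when its exponent is identically zero. Each exponent in the result is a non-zero expression
$$\kappa_0+\sum_{j\ge1}\kappa_jn_j,\qquad |\kappa_0|\le q,\quad \kappa_j\in\{-1,0,1\}\ \text{ for } j\ge1 .$$
The indices $j\ge1$ occurring in one expression are congruent modulo $5$, and each $n_j$ occurs in at most two expressions.

We claim that for large $N$ these expressions remain non-zero for every $\sigma$. We have $a_{j+5}\le a_j/2$ if $j$ is even and $a_{j+5}\le a_j/8$ if $j$ is odd. Hence $\sum_{i\ge1}a_{j+5i}\le\frac35a_j$. Since $a_j\ge2^{-N}$ for $j\le 2N+1$,
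$$n_j-\sum_{i\ge1}n_{j+5i}\ \ge\ \tfrac25\,4^N-1,$$
where the sum runs over indices at most $2N+1$. Once the right side exceeds $q$, the first $n_j$ to occur in an expression dominates all of its other terms. This proves the claim.

Thus the formally reduced word is a reduced word for every $\sigma$, with the same partial order. When we pass from $\sigma$ to $\sigma'$, the total change in its sizes is at most $2\sum_j\delta_N|n_j-n_j'|$, and $\delta_N|n_j-n'_j|\le|a_j-a'_j|+\delta_N$. The result follows from Lemma \ref{interval}(3).
\end{proof}

\section{Main theorem}

We first assemble the staircases into length functions on a single group.

\begin{theorem}\label{cube}
Let $\G$ be the disjoint union of three non-empty graphs $\G_0,\G_1,\G_2$, where $\G_0$ contains $\Delta_0$ as an induced subgraph. Let $1<p<\infty$. Then $\overline\Sigma_\G^{\,p}$ contains a Hilbert cube. Each of its points is a limit of marked rectangular Salvetti complexes, and assigns length $0$ to a generator of $\AG$.
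\end{theorem}

\begin{proof}
Write $\AG=A_0*A_1*A_2$, where $A_i=A_{\G_i}$. Use the weights of Section \ref{stairs} on $\G_0$, and the weight $1$ on $\G_1$ and $\G_2$. For $w=w_{N,\sigma}$, let $\phi_{N,\sigma}$ be the automorphism which is the identity on $A_0$ and $A_2$ and sends $g\in A_1$ to $wgw^{-1}$. This is a product of partial conjugations. So
$$l_{N,\sigma}=l_p\circ\phi_{N,\sigma}$$
is the length function of a marked Salvetti complex in $\Sigma_\G$. Since $|w|_p\le4$, the numbers $l_{N,\sigma}(g)$ are bounded for each $g$. Let $l_\sigma=\lim_\omega l_{N,\sigma}$. Then $l_\sigma(b)=1$ and $l_\sigma(u_1)=0$, and $l_\sigma$ defines a point of $\overline\Sigma_\G^{\,p}$.

We claim that $l_\sigma(g)$ is a continuous function of $\sigma$ for each $g$. If $g$ is conjugate into some $A_i$, then $\phi_{N,\sigma}(g)$ is conjugate to $g$, and $l_\sigma(g)$ does not depend on $\sigma$. Otherwise, $g$ is conjugate to a product $g_1h_1\cdots g_qh_q$ with the following properties, where indices are read modulo $q$. Each $g_i$ is a non-trivial element of $A_1$ or $A_2$, each $h_i$ lies in $A_0$, and $h_i\ne1$ whenever $g_i$ and $g_{i+1}$ lie in the same factor. Let $\epsilon_i=1$ if $g_i\in A_1$ and $\epsilon_i=0$ if $g_i\in A_2$. Then $\phi_{N,\sigma}(g)$ is conjugate to
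$$g_1\,(w^{-\epsilon_1}h_1w^{\epsilon_2})\,g_2\,(w^{-\epsilon_2}h_2w^{\epsilon_3})\cdots g_q\,(w^{-\epsilon_q}h_qw^{\epsilon_1}),$$
which has the same properties. The complex $X_\G$ is a tree of copies of the complexes $X_{\G_i}$, glued at cut vertices. Therefore
\begin{equation}\label{sum}
l_{N,\sigma}(g)=\sum_{i=1}^q\Big(|g_i|_p+\big|w^{-\epsilon_i}h_iw^{\epsilon_{i+1}}\big|_p\Big).
\end{equation}
By Lemma \ref{lipschitz},
$$|l_\sigma(g)-l_{\sigma'}(g)|\le2q\sum_k2^{-k}|\sigma_k-\sigma'_k|,$$
and the claim follows.

Next choose vertices $v_1\in\G_1$ and $v_2\in\G_2$, and let $h=c^{\,r}b^{\,s}$. Formula (\ref{sum}) gives
$$l_\sigma(v_2\,h\,v_1\,h^{-1})=2+2\,d_\sigma(r,s).$$
By Proposition \ref{recover}, $l_\sigma$ determines $\sigma$. Since $l_\sigma(b)=1$, so does its projective class. Thus $\sigma\mapsto[l_\sigma]$ is a continuous injection of the compact space $\mathcal Q$ into the Hausdorff space $\Pj^\infty$, and hence an embedding.
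\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{blowup}, $\overline\Sigma_\G^{\,p}$ is a closed subset of the union of the spaces $\overline{\Pj\LL}_p(\AG,\Delta)$, as $\Delta$ ranges over the finitely many graphs with at most $2n^2$ vertices. These spaces are compact by Lemma \ref{compact}, so $\overline\Sigma_\G^{\,p}$ is compact. For $p=1$ or $p=\infty$, apply Theorem \ref{rank} with $m=n$ and $k\le2n^2$, so that $R_p\le32n^7$. The dimension of a finite union of compact metrizable spaces is the largest of their dimensions. This proves (1). Since Theorem \ref{rank} concerns all homomorphisms, the same bounds hold for arbitrary markings.

For (2), let $\G_0$ consist of two pentagons sharing one vertex, and let $\G_1$ and $\G_2$ be pentagons. Their disjoint union has no triangles and no vertices of valence $0$ or $1$, and Theorem \ref{cube} applies to it. Every non-trivial element has positive length at a point of $\Sigma_\G$ or $\mathcal O_\G$, so the Hilbert cube misses the images of both spaces.
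\end{proof}

\begin{example}\label{connected}
The CAT(0) boundary can also be infinite-dimensional for a connected graph. Let $\G$ be as in the proof of (2), and let $\G'$ be its join with two non-adjacent vertices, so that $A_{\G'}=\AG\times F_2$. Extend each $\phi_{N,\sigma}$ by the identity on $F_2$, and give the new vertices the weight $1$. These automorphisms are still products of partial conjugations. The limiting CAT(0) length functions are
$$(g,g')\mapsto\sqrt{l_\sigma(g)^2+\tau(g')^2},$$
where $\tau$ is cyclically reduced word length in $F_2$. They form a Hilbert cube in $\overline\Sigma_{\G'}^{\,2}$.
\end{example}

\end{document}
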